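# Melting times of a fermionic Mott wedding-cake: exact bounds for clean and disordered lattices in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract. A strongly repulsive Fermi gas in a trap forms a band-insulating core surrounded by a Mott plateau. Density-functional simulations of the three-dimensional Hubbard model found that, when the trap is opened, the core melts long before the plateau. Here we prove bounds on the exact many-body dynamics which show that this early melting does not carry over to strong coupling and wide layers. Let $J$, $U$ and $W$ be the hopping, interaction and disorder strengths. For any monotone release, and up to exponentially long times, a core of radius $R$ inside a plateau of width $w$ survives until the trap energy at its edge falls to order $Jw/R+J^2/U+W$. The instantaneous ground state loses it already at order $U$. In a clean lattice without a trap the core melts sub-ballistically over an exponentially long window: a bare core is eroded to a depth at most of order $(J^2t/U)^{2/3}$. For a thin spin-polarised plateau we prove that the order of melting is reversed, by a factor that can be arbitrarily large.**

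## Introduction

How long an insulator lasts once its confinement is withdrawn is a basic question of non-equilibrium physics. Ultracold fermions pose it in a clean form, since a cloud can be prepared in a trap and then allowed to spread through an optical lattice [1]. At strong repulsion the initial cloud is a wedding-cake. It has a core of doubly occupied sites (doublons) inside a Mott plateau of singly occupied sites (singlons).

Kartsev, Karlsson, Privitera and Verdozzi [2] simulated the release of such a cloud in three dimensions, extending earlier work on chains [3]. They used time-dependent density-functional theory with an adiabatic local potential derived from dynamical mean-field theory. In their calculation the core disappears early in the ramp, the plateau lasts much longer, and disorder shortens the life of the plateau. Their curves for different ramp durations $\tau$ nearly coincide as functions of $t/\tau$, as they would if the cloud followed its instantaneous ground state.

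There are reasons to ask whether the exact dynamics does the same. Doublons decay very slowly at strong coupling [4], and in Bose gases a Mott shell obstructs the flow of mass [5–7]. Closest to the present work, Rosch, Rasch, Binz and Vojta [8] argued that a slowly released band insulator keeps its doublons and behaves as a pseudospin ferromagnet. Their treatment neglects the singlons, assumes adiabatic evolution within the doublon sector, and obtains the profile in mean-field theory. Other studies of the expansion are numerical or experimental, and concern low dimensions or small clouds [9–11].

The available theorems do not settle the question. Light-cone and particle-transport bounds [12, 13] protect a core of radius $R$ only for a time of order $R/J$. Prethermalisation theorems [14, 15] give a doublon number that is conserved for (almost) exponentially long times. However, their error is proportional to the volume and they do not locate the doublons. Nor do they cover a changing trap whose depth is comparable to $U$.

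Here we bound the erosion of the cake directly. We keep the singlons, assume no adiabaticity and use no numerical input. The model is that of ref. [2],

$$
H(t)=T+UD+\sum_x\big(K(t)|x|^2-\varepsilon_x\big)n_x,\qquad 
T=-J\sum_{\langle xy\rangle,\sigma}\big(c^\dagger_{x\sigma}c_{y\sigma}+\text{h.c.}\big),\tag{1}
$$

on the box $\{-L,\dots,L\}^3$, with $D=\sum_x n_{x\uparrow}n_{x\downarrow}$ and $\hbar=1$. The disorder is any fixed configuration with $|\varepsilon_x|\le W$. The trap strength $K(t)\ge0$ is non-increasing, continuous and piecewise smooth, with $K(0)=K_0$. No constant below depends on the protocol, so sudden drops are included as limits. We write $J_{\rm ex}=J^2/U$.

## Results

**The cake and its erosion.** Without hopping or disorder, a ground state with a core has occupations $n^*_x=2$ for $|x|<R$, $n^*_x=1$ for $R<|x|<R+w$, and $n^*_x=0$ beyond, where

$$K_0\big[(R+w)^2-R^2\big]=U.$$

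Sites exactly on either sphere may take either adjacent value. We call $\mathcal C=\{n^*=2\}$ the core and $\mathcal P=\{n^*=1\}$ the plateau. The force at the edge of the core is measured by $F(t)=K(t)R$, with $F_0=F(0)$.

We assume $2(R+w)\le L\le\lambda R$ for a fixed $\lambda$, so that $2F_0w\le U\le\lambda F_0w$. Positive constants $c,C,\nu_0$ depend at most on $\lambda$, and $c,C$ may change from line to line. The large parameter is

$$\nu=\frac{U}{J+W+F_0},$$

which is comparable to the smallest of $U/J$, $U/W$ and $w$.

Let $E_*(t)$ be the interaction plus potential energy of $n^*$. We allow any initial state with $N=\sum_xn_x^*$ particles and $\langle H(0)\rangle\le E_*(0)$. This includes the exact interacting ground state. It also includes the configuration $n^*$ with any pure or mixed state of the plateau spins.

We measure melting by two depths,

$$
\ell(t)=\frac1{R^2}\sum_x\big\langle|n_x-n^*_x|\big\rangle_t,\qquad 
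\ell_c(t)=\frac1{R^2}\sum_{x\in\mathcal C}\langle 2-n_x\rangle_t\le\ell(t).
$$

The melted fraction of the plateau is at most $C\ell/w$, and that of the core is at most $C\ell_c/R$.

**Opening the trap.** Our main result holds for every monotone protocol and every disorder configuration.

**Theorem 1.** *Let $\nu\ge\nu_0$ and $t_*=e^{c\nu}/J$. For $0\le s\le t\le t_*$, with $t_{\rm eff}=t-s+1/F(s)$,*

$$\ell(t)\le C\Big[1+\frac{J+W}{F(t)}\Big],\tag{2}$$

$$\ell_c(t)\le C\Big[1+\sqrt{Jw\,t_{\rm eff}}+J_{\rm ex}t_{\rm eff}+\frac{W}{F(s)}\Big].\tag{3}$$

By Eq. (2), the whole cake keeps its initial shape while $K(t)/K_0\gg(J+W)/U$. By Eq. (3), the core is intact while

$$K(t)R^2\gg \frac{Jw}{R}+J_{\rm ex}+W.\tag{4}$$

Whatever the trap does afterwards, the core remains intact for any further time much smaller than $\min\{R^2/(Jw),\,R/J_{\rm ex}\}$, as long as $t\le t_*$.

The instantaneous ground state behaves very differently. Any configuration without doublons has energy at most $C(KR^2+W)N$, while $H\ge UD-(6J+W)N$. In the ground state, therefore,

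$$\langle D\rangle\le CN\,\frac{KR^2+J+W}{U}.$$

Its core is gone once $KR^2\ll U$, far above the threshold (4). Following the ground state through this stage requires a ramp longer than $t_*$.

Consider the protocol of ref. [2], $K=K_0\cos^2(\pi t/2\tau)\ge K_0(1-t/\tau)^2$, with $w$ comparable to $R$. The ground state loses its core at a fraction of the ramp that stays away from 1 as $\nu$ grows. For every $\tau\le t_*$, the exact state keeps both layers until $1-t/\tau$ is of order $\sqrt{(J+W)/U}$. This also limits how far disorder can bring the melting forward.

**Free expansion of the core.** More can be said in a clean lattice once the trap is off. Let $S$ be the number of singlons, and put

$$\Phi=\sum_x(R-|x|)_+\,(2-n_x),\qquad \varphi(t)=\big(1+\langle\Phi\rangle_t/R^2\big)^{1/2}.$$

For an arbitrary initial state of definite particle number, let $R^2w_0$ be the mean number of holes in $\mathcal C$ plus particles outside $\mathcal C$. Set $\gamma=Jw_0+J_{\rm ex}$.

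**Theorem 2.** *Let $K=W=0$, $U/J\ge\nu_0$ and $L\ge R\ge1$. With constants independent of $L$, for all $t\ge0$,*

$$\ell_c(t)\le C\big[\varphi(0)+(\gamma t)^{1/2}+J_{\rm ex}t\big].\tag{5}$$

*For $t\le e^{cU/J}/J$ one has moreover $\langle S\rangle_t\le C\gamma R^2/J$ and*

$$\ell_c(t)\le C\big[\varphi(0)+(\gamma t)^{1/2}+(\gamma J_{\rm ex}t^2)^{1/3}\big].\tag{6}$$

Since the constants do not depend on $L$, the bounds also hold on $\mathbb Z^3$. The clean cakes of Theorem 1 have $w_0\le Cw$ and $\varphi(0)\le C(1+Jw/U)$.

A bare band insulator surrounded by vacuum has $w_0=0$ and $\varphi(0)=1$. Its melting speed is at most of order $J^2/U$ at all times. Within the exponential window, its singlon number is bounded by a multiple of its surface area, and

$$\ell_c(t)\le C\big[1+(J^2t/U)^{2/3}\big].$$

A large core thus lasts at least a time $cR^{3/2}U/J^2$, or until the window closes. Even ballistic melting at the pair-hopping speed is excluded.

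**Reversal of the melting order.** To show that the core outlives the plateau we also need an upper bound on the lifetime of the plateau. We obtain one when its spins are aligned.

**Proposition 3.** *On $\mathbb Z^3$, let $K=W=0$, $U/J\ge\nu_0$ and $C\log(UR/J)\le w\le R$. Start from the configuration $n^*$ with all plateau spins parallel. There is a numerical constant $\eta>0$ with the following properties. At $t_p=w/(200J)$, a mean fraction at least $\eta$ of the plateau sites is empty. The core loses less than a fraction $\eta$ of its particles up to a time $t_c$ with*

$$\frac{t_c}{t_p}\ge c\,\min\Big\{\frac{R^2}{w^2},\ \frac{R}{w}\,\frac UJ\Big\}.$$

The proof also gives $\ell_c(t_p)\ge cw$. The square-root term in Eq. (5) is therefore attained, up to a constant, at $t=t_p$.

## Discussion

We have obtained bounds on the melting of a three-dimensional fermionic wedding-cake that hold for the full many-body evolution. The early loss of the core found in ref. [2] is what the instantaneous ground state predicts. At large $\nu$ the exact dynamics does not follow that state unless the ramp is exponentially slow. An approximation that stays close to the ground state for all slow ramps must therefore fail in this regime, and Eqs. (2)–(6) provide a size-independent test for improved functionals.

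Two mechanisms are responsible. During the ramp, the near-conservation of doublons makes the initial cake the cheapest arrangement available, and lowering the trap can only reduce the excess energy above it. After the release, a current needs singlons or misaligned pseudospins, and the energy available for either is only proportional to the surface area.

The results have limits. We have not optimised the constants. The cloud simulated in ref. [2] has $R$ and $w$ between three and four sites and $\nu\approx7$ in the clean case. It lies outside the range we control, so we do not claim that those simulations are wrong for their parameters. The reversal is proved only for a polarised plateau; for the unpolarised ground state we have lower bounds on both lifetimes and no upper bound. We do not treat the localisation crossover reported in ref. [2], and we do not know whether the exponent $2/3$ is optimal.

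## Methods

The strong-coupling expansion goes back to ref. [16], and its truncation at a high order follows the strategy of ref. [14]. The pseudospin structure is that of refs. [8, 17]. Energy conservation has been used to constrain domain walls heuristically [18] and particle velocities rigorously [19]. The new steps are error bounds that scale with the melted region, a monotone functional for the ramp, and the resulting estimates on erosion.

Throughout, $\bar O$ is the maximum of $\langle O\rangle$ over $[0,t]$, and $\bar\varphi$, $\bar\chi$ are the maxima of the functions $\varphi$, $\chi$.

**Counting.** Let $d_x$ and $a_x$ project on $n_x=2$ and $n_x\ge1$, so that $n_x=a_x+d_x$. Let $q_b$ project on the states in which the ends of the bond $b$ are neither both empty nor both full, and put $M=\sum_bq_b$. Let $M_c$ be the part of this sum from bonds touching $\mathcal C$. Let $P$ count the bonds joining a doublon to an empty site. Then $P\le M$ and $S=N-2D\le M$.

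At most $CR^2u$ core sites lie within a distance $u\ge1$ of the core surface. Hence $R^2\ell_c\le CR^2u+\langle\Phi\rangle/u$, and we take $u=\varphi$. A bond counted by $M$ crosses that surface, touches a hole in the core, or touches a particle outside it. The mean number of particles outside is $N-2|\mathcal C|+R^2\ell_c$. Thus

$$\ell_c\le C\varphi,\qquad \langle M_c\rangle\le CR^2\varphi,\qquad \langle M\rangle\le CR^2(w+\varphi).\tag{7}$$

In the setting of Theorem 2, $w_0$ replaces $w$.

**Expansions in hops.** A *letter* $\alpha$ consists of a directed bond $x\to y$ and a number $m\in\{0,\pm1\}$. The operator $h_\alpha$ is the part of $\sum_\sigma c^\dagger_{y\sigma}c_{x\sigma}$ that changes $D$ by $m$. It has operator norm at most 2, and

$$T=-J\sum_\alpha h_\alpha=T_0+T_++T_-.$$

With $H_0=H-T$ we have $[H_0,h_\alpha]=(mU+\Delta_\alpha)h_\alpha$, where $\Delta_\alpha$ is the potential difference across the bond.

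A *word* $\omega$ of length $k$ is a sequence of $k$ letters whose bonds form a connected graph. Its vertex set $X_\omega$ has at most $k+1$ sites. Let $h_\omega$ be the product of its letters, and let $m_\omega$, $\Delta_\omega$ be the corresponding sums. An *expansion of order $k$* is a list of coefficients $g(\omega)$ on words of length $k$. It represents the operator $\sum_\omega g(\omega)h_\omega$, and has norm

$$\|g\|=\max_x\sum_{\omega:\,x\in X_\omega}|g(\omega)|.$$

For example, $\|T\|\le36J$.

Words on disjoint sets commute. Keeping only overlapping pairs, the commutator of expansions of orders $k$ and $k'$ is an expansion of order $k+k'$, with

$$\|[g,g']\|\le2(k+k'+2)\|g\|\|g'\|\le4(k+k')\|g\|\|g'\|.\tag{8}$$

Both $h_\omega$ and its adjoint annihilate states in which $X_\omega$ is entirely empty or entirely full. The projector on the remaining states is at most $\sum_{b\subset X_\omega}q_b$. In any state, therefore,

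$$|\langle g\rangle|\le2^k\|g\|\langle M\rangle.\tag{9}$$

A letter with $m=\pm1$ connects two singlons with a doublon next to an empty site. A letter with $m=0$ acts only on a bond holding exactly one singlon. For first-order expansions, the Cauchy–Schwarz inequality gives

$$|\langle g\rangle|\le C\|g\|\sqrt{\langle P\rangle\langle S\rangle}\quad(m=\pm1),\qquad |\langle g\rangle|\le C\|g\|\langle S\rangle\quad(m=0).\tag{10}$$

**A dressed doublon number.** Put $\theta=K/K_0$. For complex $|\theta|\le2$ we have $|\Delta_\alpha|\le\delta:=4\lambda F_0+2W$.

**Lemma.** *If $k_*\delta\le U/2$, there are expansions $Q_k(\theta)$ of orders $k=1,\dots,k_*$ such that, for $0\le\theta\le1$,*

$$\|Q_k\|+\|\partial_\theta Q_k\|\le(CkJ/U)^k,\qquad [H,Q]=[T,Q_{k_*}],\qquad Q:=D+\sum_kQ_k .$$

*The coefficients of $UQ_1$ are $-JmU/(mU+\Delta_\alpha)$ for $m=\pm1$, and zero for $m=0$.*

*Proof.* Replace $T$ by $zT$, with $z$ a formal variable. We seek $A=\sum_{k\le k_*}z^kA_k$ made of words with $m_\omega\ne0$, and write $B=[H_0,A]$. Such words have $|m_\omega U+\Delta_\omega|\ge U/2$. So $B_k$ determines $A_k$, and $\|A_k\|\le2\|B_k\|/U$. As formal series,

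$$e^A(H_0+zT)e^{-A}=H_0-B+zT+\sum_{j\ge1}{\rm ad}_A^j\Big(\frac{zT}{j!}-\frac{B}{(j+1)!}\Big).$$

Define $B_k$ as the $m_\omega\neq0$ part of the $z^k$ coefficient of the last two terms. This involves only lower orders of $A$ and $B$. The transformed Hamiltonian then commutes with $D$ through order $k_*$.

Let $Q_k$ be the $z^k$ coefficient of $e^{-A}De^A$, and $Q_0=D$. Then $[H_0,Q_k]+[T,Q_{k-1}]=0$ for $1\le k\le k_*$. Summing gives the commutator identity, and $Q_1=[D,A_1]$ has the stated coefficients.

For the bounds, fix $k\le k_*$. Through order $k$, the constant in Eq. (8) is at most $4k$. Put $\xi=(8k/U)\sum_j\|B_j\|z^j$ and $\zeta=8k\|T\|z/U$. Coefficient by coefficient through order $k$,

$$\xi\le\zeta+(e^\xi-1)(\zeta+\xi).$$

By the implicit function theorem, the corresponding equation has a solution that is analytic in $\zeta$ and vanishes at $\zeta=0$. Its radius of convergence is a numerical constant, and by induction its coefficients dominate those of $\xi$. Since $\|[D,A_j]\|\le k\|A_j\|$, the series $e^{-A}De^A-D$ is dominated by $\xi e^\xi$. Hence $\|Q_k\|\le(CkJ/U)^k$ for $|\theta|\le2$. The coefficients are analytic in $\theta$, so Cauchy's estimate bounds the derivative. ∎

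Choose $k_*=\lfloor c_1\nu\rfloor\ge3$, with $c_1$ so small that the Lemma applies and $2Ck_*J/U\le1/4$. Set $G=U(Q-D)$. In Eq. (9), the $k$th order of $G$ then contributes at most $CJ_{\rm ex}k^24^{-k}\langle M\rangle$ for $k\ge2$. With Eqs. (8) and (10) we obtain

$$
\begin{aligned}
|\langle G-UQ_1\rangle|&\le CJ_{\rm ex}\langle M\rangle,\\
|\langle G\rangle|+|\langle\partial_\theta G\rangle|&\le CJ\sqrt{\langle P\rangle\langle S\rangle}+CJ_{\rm ex}\langle M\rangle,\\
U|\langle[H,Q]\rangle|&\le CJ_{\rm ex}\langle M\rangle/t_* .
\end{aligned}\tag{11}
$$

We take real parts where needed, so self-adjointness of $Q$ is not used.

Now integrate $U\,d\langle Q\rangle/dt=iU\langle[H,Q]\rangle+\dot\theta\langle\partial_\theta G\rangle$. Monotonicity gives $\int|\dot\theta|\,dt\le1$. For $t\le t_*$, therefore,

$$U|\langle D\rangle_t-\langle D\rangle_0|\le CJ\sqrt{\bar M\bar S}+CJ_{\rm ex}\bar M.$$

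Since $S=N-2D$, this yields

$$\bar S\le2\langle S\rangle_0+C(J/U)^2\bar M.\tag{12}$$

**Energy balance during the ramp.** Stars denote values in the configuration $n^*$. Define the non-negative operator

$$Y=K_0\sum_x\Big(\big||x|^2-R^2\big|\,|d_x-d_x^*|+\big||x|^2-(R+w)^2\big|\,|a_x-a^*_x|\Big).$$

In each product the two differences never have opposite signs, so the absolute values can be dropped. At fixed $N$ we have $\sum_x(a_x-a^*_x)=-(D-D^*)$. It follows that $K_0\sum_x|x|^2(n_x-n_x^*)=Y-U(D-D^*)$. With $V=-\sum_x\varepsilon_x(n_x-n^*_x)$,

$$H-E_*=T+V+\theta Y+U(1-\theta)(D-D^*).$$

Put $\chi=(1+\langle Y\rangle/F_0R^2)^{1/2}$. A site at distance $u$ from either sphere carries the corresponding weight at least $F_0u$ in $Y$. The argument leading to Eq. (7) then gives $\ell\le C\chi$, and comparing weights gives $\varphi\le\chi$. A doublon at $x$ and an empty neighbour $y$ together contribute at least $U+K_0(|x|^2-|y|^2)\ge U/2$ to $Y$. Each site lies on at most six bonds, so

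$$P\le12\,Y/U.\tag{13}$$

Consider the functional

$$\mathcal L={\rm Re}\,\langle H-E_*-U(1-\theta)(Q-D^*)\rangle={\rm Re}\,\langle T+V+\theta Y-(1-\theta)G\rangle .$$

By the assumption on the initial state, $\mathcal L(0)\le0$. Differentiating the first form gives

$$\dot{\mathcal L}=\dot\theta\,{\rm Re}\,\langle Y+G-(1-\theta)\partial_\theta G\rangle-U(1-\theta)\,{\rm Re}\,\big(i\langle[H,Q]\rangle\big).$$

By Eqs. (11) and (13), $|\langle G\rangle|+|\langle\partial_\theta G\rangle|\le\langle Y\rangle+CJ_{\rm ex}\langle M\rangle$. Since $\dot\theta\le0$, we get $\dot{\mathcal L}\le CJ_{\rm ex}\langle M\rangle(|\dot\theta|+1/t_*)$. Thus

$$\mathcal L(t)\le CJ_{\rm ex}\bar M\qquad(t\le t_*).$$

To bound $\mathcal L$ from below, note that $T_++T_--(1-\theta)UQ_1$ has coefficients

$$-J\,\frac{\theta mU+\Delta_\alpha}{mU+\Delta_\alpha}.$$

These are at most $CJ(\theta+W/U)$ in modulus, because $|\Delta_\alpha|\le2\lambda\theta F_0+2W$. By Eqs. (10) and (13), the expectation of this operator is at most $\theta\langle Y\rangle/2+CJ(J+W)\langle M\rangle/U$ in modulus. Also $|\langle V\rangle|\le WR^2\ell$. Together with the first line of Eq. (11), these estimates give

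$$\theta\langle Y\rangle\le C\big[\,|\langle T_0\rangle|+WR^2\ell+J(J+W)\bar M/U\,\big].$$

Besides $|\langle T_0\rangle|\le CJ\langle S\rangle$, we have $|\langle T_0\rangle|\le CJR^2(1+\ell)$. Indeed, a bond with exactly one singlon differs from $n^*$, unless it is one of the at most $CR^2$ bonds across which $n^*$ jumps.

Apply these bounds at the time in $[0,t]$ at which $\chi$ is largest, where the force is at least $F(t)$. Using $\theta\langle Y\rangle=FR^2(\chi^2-1)$ and Eq. (7),

$$F(t)(\bar\chi^2-1)\le C\Big[J\min\Big\{\bar\chi,\frac{\bar S}{R^2}\Big\}+W\bar\chi+\frac{J(J+W)}U(w+\bar\chi)\Big].\tag{14}$$

Take the first entry of the minimum and use $w/U\le1/F(t)$. This gives $\bar\chi\le C[1+(J+W)/F(t)]$, which proves Eq. (2).

In particular $\chi(0)\le Cw$, so $\langle S\rangle_0\le CR^2w$ by Eq. (7). Eq. (12) becomes

$$\bar S\le CR^2\big[w+(J/U)^2\bar\varphi\big].\tag{15}$$

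With the second entry of the minimum, the right side of Eq. (14) is now at most $C[Jw+(J_{\rm ex}+W)\bar\chi]$. Hence

$$\bar\varphi\le\bar\chi\le C\Big[1+\sqrt{Jw/F(t)}+\frac{J_{\rm ex}+W}{F(t)}\Big].\tag{16}$$

**Transport out of the core.** The weight $(R-|x|)_+$ changes by at most 1 across a bond. So $[T,\Phi]$ is a first-order expansion of norm at most $CJ$, supported on bonds touching $\mathcal C$. Dividing its $m=\pm1$ coefficients by $-(mU+\Delta_\alpha)$ gives an expansion $\Phi_1$ with

$$[H,\Phi+\Phi_1]=[T_0,\Phi]+[T,\Phi_1],\qquad \|\Phi_1\|+\|\partial_\theta\Phi_1\|\le CJ/U.$$

The expectations of $\Phi_1$ and $\partial_\theta\Phi_1$ are bounded by $C\langle M_c\rangle\le CR^2\varphi$. Integrating the equation of motion from $s$, and using Eq. (10), we find

$$\bar\varphi(t)^2\le\bar\varphi(s)^2+C\bar\varphi(t)+\frac{C}{R^2}\int_s^t\Big(J\langle S\rangle+|\langle[T,\Phi_1]\rangle|\Big)dt'.\tag{17}$$

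By Eqs. (8) and (9), $|\langle[T,\Phi_1]\rangle|\le CJ_{\rm ex}\langle M\rangle$. By Eqs. (7) and (15), the last term of Eq. (17) is then at most $C(t-s)[Jw+J_{\rm ex}\bar\varphi(t)]$. Solving the quadratic inequality,

$$\bar\varphi(t)\le C\big[\bar\varphi(s)+\sqrt{Jw(t-s)}+J_{\rm ex}(t-s)\big].\tag{18}$$

Inserting Eq. (16) at time $s$ proves Eq. (3), and completes the proof of Theorem 1.

For $K=W=0$, the operator $T-US/2$ is exactly conserved, and Eq. (10) gives $|\langle T\rangle|\le CJ\sqrt{\langle M\rangle\langle S\rangle}$. So Eq. (12) holds at all times. As $\langle S\rangle_0\le R^2w_0$, Eqs. (15) and (18) hold at all times with $w_0$ in place of $w$. Taking $s=0$ proves Eq. (5).

**The pseudospin bound.** Let $K=W=0$, so that $\delta=0$ and $\nu=U/J$. We repeat the construction of $Q$ with undirected letters $h_{b,m}$, each the sum over both directions on $b$. Nothing in the proof of the Lemma changes. Write $T_{b,m}=-Jh_{b,m}$.

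On a bond, every $h_{b,m}$ and its adjoint annihilate the three states

$$|0,0\rangle,\qquad|2,2\rangle,\qquad|2,0\rangle-|0,2\rangle,$$

where $|2\rangle=c^\dagger_\uparrow c^\dagger_\downarrow|0\rangle$. Let $e_b\le q_b$ project on their orthogonal complement, and put $Z=\sum_be_b$. Let $p_b$ project on $(|2,0\rangle+|0,2\rangle)/\sqrt2$. Direct computation gives

$$T_{b,+}T_{b,-}=4J^2p_b,\qquad \sum_bp_b\le Z\le\sum_bp_b+6S.\tag{19}$$

For a connected set $X$, let $\Pi_X$ project on the complement of the common kernel of the $e_b$ with $b\subset X$. We claim that

$$\Pi_X\le4|X|^4\sum_{b\subset X}e_b.$$

Both sides preserve the positions of the singlons. If $X$ contains a singlon, then $\sum_b e_b\ge1$. Otherwise each site is a qubit with basis $|0\rangle$, $(-1)^{x_1+x_2+x_3}|2\rangle$. In this basis $1-2e_b$ swaps the two ends of $b$, and $1-\Pi_X$ is the average over all permutations of $X$. Each permutation is a product of at most $|X|^2$ bond swaps. So $\|\Pi_X\psi\|\le2|X|^2\max_b\|e_b\psi\|$, which proves the claim.

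Every word satisfies $h_\omega=\Pi_{X_\omega}h_\omega\Pi_{X_\omega}$. Eq. (9) therefore improves to $|\langle g\rangle|\le C^k\|g\|\langle Z\rangle$. After reducing $c_1$,

$$U\sum_{k\ge3}|\langle Q_k\rangle|\le C\frac JUJ_{\rm ex}\langle Z\rangle,\qquad U|\langle[H,Q]\rangle|\le\frac{CJ_{\rm ex}\langle Z\rangle}{t_*},\tag{20}$$

with $t_*=e^{cU/J}/J$.

The first two orders follow from $A_1=(T_+-T_-)/U$:

$$UQ_1=T_++T_-,\qquad -UQ_2=\frac{[T_+,T_-]}{U}-U[D,A_2].$$

The words $T_{b,+}T_{b,-}$ contribute $4J_{\rm ex}\sum_bp_b$ to $-UQ_2$. Every other word in $Q_1$ or $Q_2$ has vanishing matrix elements between states with no singlon on its support. This holds for the following reasons.

- A word with $m_\omega\ne0$ changes the singlon number.
- $T_{b',-}T_{b,+}$ needs singlons on $b$ at the start.
- $T_{b,+}T_{b',-}$ with $b\neq b'$ needs a singlon on the site of $b$ outside $b'$.

Let $\sigma_X$ project on states with a singlon in $X$; it commutes with $\Pi_X$. By Cauchy–Schwarz, each such word has expectation at most $C\sqrt{\langle\sigma_X\rangle\langle\Pi_X\rangle}$. Summed with their coefficients, they contribute at most $CJ\sqrt{\langle S\rangle\langle Z\rangle}$ to $UQ_1$, and at most $CJ_{\rm ex}\sqrt{\langle S\rangle\langle Z\rangle}$ to $UQ_2$.

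For a numerical constant $\beta$, define

$$I={\rm Re}\,\langle H-UQ+\beta J(N-2Q)\rangle={\rm Re}\,\langle T-G+\beta JS-2\beta JG/U\rangle.$$

The preceding estimates, with $J_{\rm ex}\sqrt{\langle S\rangle\langle Z\rangle}\le\sqrt{J/U}\,\langle JS+J_{\rm ex}Z\rangle$, show that

$$\Big|\,I-\Big\langle T_0+\beta JS+4J_{\rm ex}\sum_bp_b\Big\rangle\Big|\le C(1+\beta)\sqrt{J/U}\,\langle JS+J_{\rm ex}Z\rangle .$$

Fix $\beta$ large enough for $\beta JS$ to dominate $T_0$ and the term $6S$ in Eq. (19). Then take $U/J$ large. In every state,

$$c\,\langle JS+J_{\rm ex}Z\rangle\le I\le C\,\langle JS+J_{\rm ex}Z\rangle .$$

Eq. (20) now gives $|\dot I|\le CI/t_*$. Initially $\langle S\rangle\le R^2w_0$ and $\langle Z\rangle\le\langle M\rangle\le CR^2(1+w_0)$. By Grönwall's inequality,

$$\langle JS+J_{\rm ex}Z\rangle_t\le C\gamma R^2\qquad(t\le t_*).$$

This contains the singlon bound of Theorem 2.

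Finally, $[T,\Phi_1]$ is a sum of products of a term of $T$ on a bond $b$ and a term of $\Phi_1$ on an overlapping bond $b'$. The first is unchanged by multiplying by $e_b$ on either side, and the second by $q_{b'}$. Thus

$$|\langle[T,\Phi_1]\rangle|\le CJ_{\rm ex}\sqrt{\langle Z\rangle\langle M_c\rangle}\le CR^2\sqrt{\gamma J_{\rm ex}\varphi}.$$

Eq. (17) becomes

$$\bar\varphi^2\le\varphi(0)^2+C\bar\varphi+Ct\big[\gamma+\sqrt{\gamma J_{\rm ex}\bar\varphi}\,\big].$$

This implies Eq. (6) and completes the proof of Theorem 2.

**The polarised plateau.** By spin rotation, we may assume that up spins fill $\mathcal B=\mathcal C\cup\mathcal P$ and down spins fill $\mathcal C$. Write

$$H=T+UN_\downarrow-UO,\qquad O=\sum_x(1-n_{x\uparrow})n_{x\downarrow}.$$

Let $\psi^0_t$ evolve under $T+UN_\downarrow$. It is a product of two freely evolving Slater determinants.

Let $\rho_t(z)$ be the probability that a free particle is displaced by $z$. The exponential series gives

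$$\rho_t(z)^{1/2}\le\sum_{k\ge|z|}\frac{(6Jt)^k}{k!}\le e^{6eJt-|z|}.$$

For $t\le t_p$ and $u\ge w/2$, a displacement of at least $u$ therefore has probability at most $Ce^{-u}$. In $\psi^0_t$, the density of up-spin holes is thus at most $Ce^{-w/2}$ for $|x|\le R+w/2$. Beyond that radius, the density of down spins is at most $Ce^{-(|x|-R)}$.

Summing over sites, $\|O\psi^0_t\|\le CR^3e^{-w/4}$. By Duhamel's formula, the exact state differs from $\psi^0_t$ by at most $CUtR^3e^{-w/4}$ in norm. For $w\ge C\log(UR/J)$, this changes the mean number of holes or empty sites in $\mathcal B$ by at most 1.

In $\psi^0_t$, the mean number of up-spin holes in $\mathcal B$ is $\sum_z\rho_t(z)\,|(\mathcal B+z)\setminus\mathcal B|$. Comparing the sums of first coordinates over $\mathcal B+z$ and over $\mathcal B$ shows that

$$|(\mathcal B+z)\setminus\mathcal B|\ge\frac{|\mathcal B|\,|z_1|}{2(R+w)+|z_1|}.$$

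Under $\rho_t$, the second and fourth moments of $z_1$ are $2(Jt)^2$ and $6(Jt)^4+2(Jt)^2$. For $Jt\ge1$, the Paley–Zygmund inequality gives $|z_1|\ge Jt$ with probability at least $1/8$. At $t_p$ there are therefore at least $cR^2w$ such holes.

By the tail bounds above, all but $O(1)$ of them are empty sites of $\mathcal P$. Since $|\mathcal P|\le CR^2w$, this proves the statement on the plateau. The same count for the down spins in $\mathcal C$ gives $\ell_c(t_p)\ge cw$.

For the core, Eq. (5) applies with $\varphi(0)=1$ and $\gamma\le CJw$. It keeps the lost fraction below $\eta$ up to $t_c=c\min\{R^2/(Jw),R/J_{\rm ex}\}$. This proves Proposition 3.
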